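\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bmu}{\bar\mu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Euler-Korteweg with arbitrary pressures]
{Weak-strong uniqueness for the Euler-Korteweg system\\ with arbitrary pressures}
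\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak-strong uniqueness for the Euler-Korteweg system for every smooth internal energy with an affine lower bound, provided the capillary energy controls the mass through Sobolev's inequality. This covers constant capillarity, quantum hydrodynamics and the van der Waals law. For $\kappa(\rho)=\rho^s$ in dimension $d\ge3$ the condition reads $s\ge-1-2/d$. We show that this range is sharp for $d\ge4$. For pressures of polytropic type, monotone or not, we obtain weak-strong uniqueness for every real $s$.
\end{abstract}

\maketitle

\section{Introduction}

The Euler-Korteweg system governs an inviscid compressible fluid whose energy depends on the density gradient. On the torus $\T^d=\R^d/\mathbb Z^d$, with density $\rho$ and momentum $m=\rho u$, it reads
\begin{equation}\label{EK}
\begin{gathered}
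\rho_t+\dv m=0,\qquad m_t+\dv\frac{m\otimes m}{\rho}=-\rho\nabla\mu[\rho],\\
\mu[\rho]=h'(\rho)+\tfrac12\kappa'(\rho)|\nabla\rho|^2-\dv(\kappa(\rho)\nabla\rho).
\end{gathered}
\end{equation}
Throughout, the internal energy $h$ and the capillarity $\kappa>0$ are smooth on an interval $I=(0,\rho_*)$, $0<\rho_*\le\infty$, and
\begin{equation}\label{lower}
h(\rho)\ge-C(1+\rho).
\end{equation}
The pressure is $p=\rho h'-h$. Let $\beta$ be a primitive of $\sqrt\kappa$ and put $w=\nabla\beta(\rho)$. The force in \eqref{EK} is then $\dv S$, where
\begin{equation}\label{stress}
S=(\dv Y-\Pi)\,\Id-w\otimes w,\qquad
\Pi=p(\rho)+\frac12\Big(1+\frac{\rho\kappa'(\rho)}{\kappa(\rho)}\Big)|w|^2,\qquad
Y=\rho\sqrt{\kappa(\rho)}\,w .
\end{equation}
Smooth solutions conserve the energy
\[
E=\int\frac{|m|^2}{2\rho}\,dx+\cF(\rho),\qquad \cF(\rho)=\int h(\rho)+\tfrac12|w|^2\,dx .
\]

The local theory of smooth solutions needs no structural assumption on $h$ and $\kappa$, see \cite{BDD}. We ask whether the same is true of weak-strong uniqueness.

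Earlier results rest on the relative energy method, which goes back to Dafermos and DiPerna \cite{Daf,DiP}. Monotone pressures were treated in \cite{DFM,GLT}. Giesselmann and Tzavaras \cite{GT} admitted non-monotone pressures, for constant $\kappa$ and $h-c\rho^\gamma\in C_c^\infty(0,\infty)$ with $\gamma>1$. Bresch, Gisclon and Lacroix-Violet \cite{BGL} used an augmented system to treat $\gamma$-laws with $\kappa=\rho^s$, $-1\le s\le\gamma-2$. Cianfarani Carnevale and Giesselmann \cite{CG} combined these two approaches. Their results, which include viscous fluids, lie in the range $-1\le s\le2\gamma-3$. In all these works the stress of the weak solution is dominated by its energy. This excludes the van der Waals law, where $p$ has a pole at $\rho_*$ while $h$ grows logarithmically. For viscous fluids without capillarity, such singular laws were treated in \cite{FLN,Ch}.

Our first goal is to remove every assumption on the pressure other than \eqref{lower}. Theorem \ref{thm:main} does this whenever $\rho\le C(1+|\beta(\rho)|^q)$ for a finite $q$ such that $H^1(\T^d)\subset L^q(\T^d)$. This holds for constant $\kappa$, for quantum hydrodynamics ($\kappa=1/\rho$), and whenever $\rho_*<\infty$. For $\kappa=\rho^s$ and $d\ge3$ it means
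\begin{equation}\label{range}
s\ge-1-\frac2d .
\end{equation}
The same theorem covers all real $s$, for slightly smoother strong solutions, if $h$ is superlinear and dominates $p$. In particular, no relation between $s$ and $\gamma$ is needed.

The new step concerns the pressure in the region where the weak solution is far from the strong one. The energy gives no pointwise bound for this pressure, and it has no sign. The region has small parabolic capacity, however, and this allows us to estimate the work of the pressure from the momentum equation.

Our second goal is to show that a restriction on $\kappa$ is necessary. For $d\ge4$ and every $s<-1-2/d$, Theorem \ref{thm:counter} gives a bounded $h\ge0$ and a non-constant, energy conserving weak solution that starts from a constant state at rest. Thus, for $d\ge4$ and $\kappa=\rho^s$, \emph{weak-strong uniqueness holds for all $h$ satisfying \eqref{lower} if and only if \eqref{range} holds}. We do not decide whether our range of exponents is optimal for $d\le3$.

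Section \ref{sec:rel} fixes the notions of solution and derives the relative energy inequality. Section \ref{sec:far} estimates the uncontrolled part of the pressure. Weak-strong uniqueness is proved in Section \ref{sec:ws}, and the counterexample is constructed in Section \ref{sec:counter}.

\section{Relative energy}\label{sec:rel}

We identify functions on $\T^d$ with periodic functions on $\R^d$. Spatial integrals without a domain are over $\T^d$. By $f^\eps$ we denote mollification in $x$ with the standard kernel $\eta=c\exp(-1/(1-|x|^2))$, supported in the unit ball.

Vacuum is allowed. More precisely, if $\beta$ has a finite limit at a finite endpoint of $I$, the density may take that value. There $h$ and $p$ may be given any finite values, and all terms containing $w$ are zero. On the vacuum set $m$ and $|m|^2/\rho$ are zero. Where $\rho\in I$ we write $\nabla\rho$ for $w/\sqrt{\kappa(\rho)}$.

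\begin{definition}\label{def:weak}
(i) Let $\rho_0$, $h(\rho_0)$, $|m_0|^2/\rho_0\in L^1$ and $\beta(\rho_0)\in H^1$. A pair $(\rho,m)$ with $0\le\rho\le\rho_*$ is a \emph{weak solution} on $[0,T]$ if
\begin{gather*}
\rho\in C([0,T];L^1),\qquad \beta(\rho)\in L^\infty(0,T;H^1),\\
h(\rho),\ |m|^2/\rho\in L^\infty(0,T;L^1),\qquad \Pi,\ Y\in L^1((0,T)\times\T^d),
\end{gather*}
and \eqref{EK}, with the force written as $\dv S$, holds in the sense of distributions with initial data $(\rho_0,m_0)$.

(ii) It is \emph{dissipative} if $E(t)\le E(0)$ for a.e.\ $t$, and \emph{conservative} if equality holds for a.e.\ $t$.
\end{definition}

To localize the third order term in the equation we assume
\begin{itemize}
\item[\textbf{(H)}] either $\rho\sqrt{\kappa(\rho)}\le C(1+|\beta(\rho)|)$ on $I$, or $S\in L^1((0,T)\times\T^d)$.
\end{itemize}
The first alternative holds if $|\rho\kappa'|\le C\kappa$, since then $|(\rho\sqrt\kappa)'|\le C\beta'$. So (H) is automatic for all power laws. In \cite{GT}, integrability of $S$ is part of the definition of a weak solution.

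\begin{definition}
A \emph{strong solution} is a pointwise solution $(\brho,\bar m=\brho\bu)$ with $\brho$ taking values in $I$ and
\[
\brho\in C([0,T];C^3)\cap C^1([0,T];C^1),\qquad \bu\in C([0,T];C^2)\cap C^1([0,T];C^0).
\]
\end{definition}

We work under one of two hypotheses.
\begin{itemize}
\item[\textbf{(A1)}] $\rho\le C(1+|\beta(\rho)|^q)$ on $I$, for some $q\in[2,\infty)$ with $(d-2)q\le2d$.
\item[\textbf{(A2)}] $\rho_*=\infty$, $h(\rho)/\rho\to\infty$ as $\rho\to\infty$, $|p|\le C(1+\rho+|h|)$, $|\rho\kappa'|\le C\kappa$, and the strong solution satisfies $\brho\in C^1([0,T];C^2)$.
\end{itemize}
Hypothesis (A1) enters through the Sobolev-Poincar\'e inequality: if $z\in H^1(B_r)$ vanishes on a fixed fraction of the ball $B_r$, then
\begin{equation}\label{SP}
\Big(\fint_{B_r}|z|^q\Big)^{1/q}\le Cr\Big(\fint_{B_r}|\nabla z|^2\Big)^{1/2}.
\end{equation}
The next lemma extends \cite[Lemma 3.1]{GT}. It needs a new argument because $\nabla\rho$ need not be integrable.

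\begin{lemma}\label{lem:ren}
Assume (A1) and let $B''\in C_c^\infty(I)$. Then every weak solution satisfies
\[
\partial_tB(\rho)+\dv(B'(\rho)m)=B''(\rho)\nabla\rho\cdot m .
\]
\end{lemma}

\begin{proof}
The identity holds for $(\rho^\eps,m^\eps)$, and its left side converges in distributions. Choose $[k_1,k_2]\subset I$ containing the support of $B''$ in its interior, and write
\[
\rho=\tilde\rho+(\rho-k_2)_+-(k_1-\rho)_+,\qquad
\alpha^2=\eps^2\fint_{B_\eps(x)}|w|^2\,1_{\{\rho\notin[k_1,k_2]\}} .
\]
Then $\tilde\rho\in L^\infty(0,T;H^1)$. We claim that
\begin{equation}\label{claim}
\eps|\nabla(\rho-\tilde\rho)^\eps|\le C\alpha\qquad\text{wherever }B''(\rho^\eps)\ne0 .
\end{equation}
With $z_+=(\beta(\rho)-\beta(k_2))_+$ and $z_-=(\beta(k_1)-\beta(\rho))_+$ we have $(\rho-k_2)_+\le C(z_++z_+^q)$ and $(k_1-\rho)_+\le Cz_-$. Since $\rho^\eps(x)$ is below $k_2$ by a fixed amount, $z_+$ vanishes on a fixed fraction of $B_\eps(x)$. By \eqref{SP},
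\[
\fint_{B_\eps(x)}(\rho-k_2)_+\le C(\alpha+\alpha^q).
\]
Suppose $\alpha$ is below a small constant. Since $\rho^\eps(x)$ exceeds $k_1$ by a fixed amount, the last bound forces $z_-$ to vanish on a fixed fraction of the ball. Hence $\fint(k_1-\rho)_+\le C\alpha$, and \eqref{claim} follows. For larger $\alpha$ we use $|\nabla\eta|\le C\eta^{1-1/q}$ and H\"older's inequality:
\[
\eps|\nabla(\rho-\tilde\rho)^\eps|\le C+C(\rho^\eps)^{1-1/q}\Big(\fint_{B_\eps(x)}(\rho-k_2)_+\Big)^{1/q}\le C\alpha .
\]
This proves \eqref{claim}. As $\alpha^2/\eps^2\to|w|^21_{\{\rho\notin[k_1,k_2]\}}$ in $L^1$, we obtain $B''(\rho^\eps)\nabla\rho^\eps\to B''(\rho)\nabla\rho$ in $L^2$. Moreover $|m^\eps|^2\le\rho^\eps(|m|^2/\rho)^\eps$, so $m^\eps1_{\{\rho^\eps\le k_2\}}$ is bounded in $L^2$. The right sides are therefore equi-integrable and converge in measure.
\end{proof}

From now until the end of Section \ref{sec:ws}, $(\rho,m)$ is a dissipative weak solution satisfying (H), and bars refer to a strong solution. Constants depend only on $d$, $T$, $h$, $\kappa$ and the strong solution. We use the notation $h(\rho|\brho)=h(\rho)-h(\brho)-h'(\brho)(\rho-\brho)$ and set
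\begin{gather*}
j=m-\rho\bu,\qquad n=m-\bar m,\qquad \mathfrak d=\min\{|\rho-\brho|,|\rho-\brho|^2\},\\
e=\frac{|j|^2}{2\rho}+\frac12|w-\bar w|^2+|h(\rho|\brho)|+\mathfrak d,\\
\Psi(t)=\int e,\qquad \cD(t)=\int\mathfrak d,\qquad X(t)=\Psi(0)+\int_0^t\Psi .
\end{gather*}
Conservation of mass, the energy inequality and \eqref{lower} give
\begin{equation}\label{apriori}
\Psi(t)\le C(1+\Psi(0))\quad\text{for a.e. }t .
\end{equation}
This settles stability if $\Psi(0)$ is not small, so we assume $\Psi(0)\le1$. In particular $\int\rho\le C$.

Fix compact intervals $J_0\subset J_1\subset J_2\subset I$, each in the interior of the next, such that the interior of $J_0$ contains the range of $\brho$. Choose $\zeta$ with $\zeta(r)=r$ on $J_2$, $0\le\zeta'\le1$ and $\zeta'\in C_c^\infty(I)$, and put
\[
\hat\rho=\zeta(\rho),\qquad \sigma=\hat\rho-\brho,\qquad z=\dist(\beta(\rho),\beta(J_1)).
\]
The function $\hat\rho$ takes values in a compact subset of $I$. Since $1+\rho\le C\mathfrak d$ for $\rho\notin J_0$, we have
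\begin{gather}
1+\rho+|h(\rho)|+|w|^2+|m|^2/\rho\le Ce\qquad\text{where }\rho\notin J_0,\label{F1}\\
\sigma^2+|\nabla\sigma|^2+|\nabla z|^2\le Ce,\qquad |n|^2\le C(1+\rho)e,\qquad \rho+|m|^2/\rho\le C(1+e).\label{F2}
\end{gather}
The \emph{far pressure} is the distribution
\[
P=P_0-\dv Y_0,\qquad P_0=(1-\zeta'(\rho))\Pi,\qquad Y_0=(1-\zeta'(\rho))Y .
\]
The following version of the computation in \cite{GLT} shows that $P$ is the only obstacle to stability. The proof of \eqref{Dbound} uses the device by which \cite{GT} removes the non-convex part of $h$.

\begin{lemma}\label{lem:rel}
Under (A1) or (A2), for a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{rel}
\Psi(\tau)\le C\big(X(\tau)+\cD(\tau)\big)+2\Big|\int_0^\tau\langle P,\dv\bu\rangle\,dt\Big| .
\end{equation}
Under (A1) we also have
\begin{equation}\label{Dbound}
\cD(\tau)\le CX(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bmu=\mu[\brho]=h'(\brho)-\beta'(\brho)\dv\bar w$. Let $\xi=\hat\rho$ under (A1) and $\xi=\rho$ under (A2), and define
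\[
\mathcal E=\int\frac{|j|^2}{2\rho}+\cF(\rho)-\cF(\brho)-\int\bmu\,(\xi-\brho).
\]
We have $|\rho-\hat\rho|\le C\mathfrak d$, and $h(\rho|\brho)\ge-C\mathfrak d$ by \eqref{lower}. Also, by \eqref{F1},
\[
\int\bar w\cdot(w-\bar w)=\int\bar w\cdot\nabla(\beta(\hat\rho)-\beta(\brho))+O(\sqrt{\cD\Psi})
=-\int\beta'(\brho)\,\sigma\dv\bar w+O(\sqrt{\cD\Psi}).
\]
Since $\cD\le\Psi$, it follows that
\begin{equation}\label{coerc}
|\mathcal E-\Psi|\le C\sqrt{\cD\Psi}.
\end{equation}

Put $\cS[\rho]=\int\Pi\dv\bu+w\otimes w:\nabla\bu+Y\cdot\nabla\dv\bu$. We test the equations with $\bu$ and $\frac12|\bu|^2$, and use $\bu_t+\bu\cdot\nabla\bu=-\nabla\bmu$. This gives
\[
\frac d{dt}\int\tfrac12\rho|\bu|^2-m\cdot\bu=\int j\cdot\nabla\bmu-\int\frac{j\otimes j}\rho:\nabla\bu-\cS[\rho].
\]
Next, $\bmu\in C([0,T];C^1)\cap C^1([0,T];H^{-1})$, and $\bmu_t$ is bounded under (A2). We use $\bmu$ as a test function in Lemma \ref{lem:ren} with $B=\zeta$ under (A1), and in the continuity equation under (A2). In both cases \eqref{F1} yields
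\[
\frac d{dt}\int\bmu\,\xi=\langle\bmu_t,\hat\rho\rangle+\int m\cdot\nabla\bmu+O(\Psi).
\]
Finally, $\frac d{dt}(\int\bmu\brho-\cF(\brho))=\langle\bmu_t,\brho\rangle$. With the energy inequality we arrive at
\begin{equation}\label{rel1}
\mathcal E(\tau)-\mathcal E(0)\le-\int_0^\tau\Big(\cS[\rho]+\int\hat\rho\,\bu\cdot\nabla\bmu+\langle\bmu_t,\sigma\rangle\Big)dt+CX(\tau).
\end{equation}
For smooth $r$ with values in $I$ one has $\cS[r]=\int\mu[r]\dv(r\bu)$. The linearization of $\mu$ is symmetric and $\dv(\brho\bu)=-\brho_t$. Hence
\[
\cS[\brho]+D\cS[\brho]\sigma=-\int\hat\rho\,\bu\cdot\nabla\bmu-\langle\bmu_t,\sigma\rangle ,
\]
first for smooth $\sigma$ and then for $\sigma\in H^1$. The integrand of $\cS$ is a polynomial of degree two in the gradient, so $\cS[\hat\rho]-\cS[\brho]-D\cS[\brho]\sigma=O(\|\sigma\|_{H^1}^2)=O(\Psi)$. By \eqref{F1}, $\cS[\rho]=\cS[\hat\rho]+\langle P,\dv\bu\rangle+O(\Psi)$. Now \eqref{rel} follows from \eqref{coerc} and \eqref{rel1}.

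For \eqref{Dbound}, take $B'=\zeta$. Then $B(\rho|\brho)$ is comparable to $\mathfrak d$, and Lemma \ref{lem:ren} gives
\[
\frac d{dt}\int B(\rho|\brho)=\int\nabla\sigma\cdot n+(\rho-\hat\rho)\dv\bar m .
\]
Where $\zeta'(\rho)\neq0$ we have $|n|^2\le Ce$. Elsewhere $|\nabla\sigma|\le C$ and $|n|\le Ce$. So the right side is $O(\Psi)$.
\end{proof}

\section{The work of the far pressure}\label{sec:far}

In this section we assume (A1). We fix $\tau\in(0,T)$ outside a null set and write $\Omega=(0,\tau)\times\T^d$ and $X=X(\tau)$. For $-1<t<0$ we put $\rho=\rho_0$, $m=0$ and $e=e(0)$, and we put $e=0$ for $t\notin(-1,\tau)$. Then $e$ has total integral $X$. The continuity equation and Lemma \ref{lem:ren} hold on $(-1,\tau)$.

Let $\Gamma_t$ be the heat kernel and $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$. For a measure $\nu\ge0$ on $\R\times\T^d$ with total mass $\|\nu\|$, and a function $f$, define
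\begin{gather*}
K_a\nu(t,x)=\int\Gamma_{a|t-t'|}(x-y)\,d\nu(t',y),\\
\mathcal M\nu(t,x)=\sup_{r>0}r^{-d}\nu(Q_r(t,x)),\qquad
Mf(t,x)=\sup_{r>0}\fint_{B_r(x)}|f(t,\cdot)| .
\end{gather*}
Let $b=b(\rho)\in[0,1]$ be a smooth function of the density, equal to $0$ on $J_0$ and to $1$ outside $J_1$. By Lemma \ref{lem:ren} and \eqref{F1},
\begin{equation}\label{beq}
b_t+\dv l=l_0,\qquad b+|\nabla b|^2+|l|^2+|l_0|\le Ce .
\end{equation}
We first dominate $b$ by a heat potential. The use of an obstacle problem for this purpose is due to Pierre \cite{Pi}.

\begin{lemma}\label{lem:pot}
There is a measure $\nu_b\ge0$ on $\overline\Omega$ with $\|\nu_b\|\le CX$ such that $b\le\delta+\delta^{-1}K_1\nu_b$ a.e.\ in $\Omega$, for all $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $f=-l-\nabla b$, and let $y$ solve $y_t-\Delta y=\dv f$, $y(0)=0$. By \eqref{beq},
\[
b\le y+K_1\big(b(0)\,\delta_{t=0}+|l_0|\big).
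\]
Since $y\le\delta+y_+^2/\delta$, it suffices to dominate $y_+^2$. Let $v_k\ge0$ solve
\[
\partial_tv_k-\Delta v_k=\lambda_k:=k(y-v_k)_+,\qquad v_k(0)=0 .
\]
The energy estimates for $y$ and for $v_k-y$ give
\[
\sup_t\|v_k\|_{L^2}^2+\|\nabla v_k\|_{L^2(\Omega)}^2+k\|(y-v_k)_+\|^2_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}^2\le CX .
\]
Now $(\partial_t-\Delta)v_k^2=2v_k\lambda_k-2|\nabla v_k|^2$. Therefore $\iint_\Omega v_k\lambda_k\le CX$ and
$y_+^2\le K_1(4v_k\lambda_k)+2(y-v_k)_+^2$. Passing to a weak-$*$ limit of the measures $4v_k\lambda_k$ concludes the proof.
\end{proof}

For a constant $\Lambda$ to be chosen, the \emph{good set} is
\[
G=\{(t,x)\in\Omega:\ M(K_1e)\le1,\ \ Mb\le\tfrac12,\ \ M\rho\le\Lambda\}.
\]
Its time sections $G_t$ are closed, and $\rho\in J_1$ a.e.\ on $G$. The next lemma says that its complement has parabolic capacity $O(X)$.

\begin{lemma}\label{lem:cut}
If $\Lambda$ is large enough, the following holds. There are sets $G'\subset\Omega$ with $|G'\setminus G|$ arbitrarily small, and smooth functions $\Theta:\overline\Omega\to[0,1]$ with $\Theta_t=\dv k+k_0$, such that $\Theta$ and $k$ vanish outside $G'$ and
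\[
\sup_t\int(1-\Theta)+\iint_\Omega\big(|\nabla\Theta|+|\nabla\Theta|^2+|k|+|k|^2+|k_0|\big)\le CX .
\]
\end{lemma}

\begin{proof}
In the first two steps we find a compactly supported measure $\nu\ge0$ with
\begin{equation}\label{cap}
\|\nu\|\le CX,\qquad K_4\nu\ge1\ \text{ a.e. on }\Omega\setminus G .
\end{equation}
If $X$ exceeds a fixed constant, $\nu=\delta_{t=0}\otimes dx$ will do. So let $X$ be small, and put $\nu_0=e+\nu_b$.

\emph{Step 1. For a small fixed $\delta$, almost every point $(t,x)$ with $M(K_1\nu_0)\le\delta^2$ and $\mathcal M\nu_0\le\delta$ lies in $G$.}
Lemma \ref{lem:pot} gives $Mb(t,x)\le2\delta$, so we only have to bound $\fint_{B_r(x)}\rho(t)$. For $r>1$ the bound on the mass suffices. Let $r\le1$. Test \eqref{beq} with a cutoff function that equals $1$ on $B_{2r}(x)$ and is supported in $B_{4r}(x)$. For $t-r^2<t'<t$ we get
\[
\fint_{B_{2r}}b(t')\le C\delta+Cr^{-d}\iint_{Q_{4r}}\big(r^{-1}\sqrt e+e\big)\le C\sqrt\delta\le\tfrac12 .
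\]
Thus $z(t')$ vanishes on half of $B_{2r}$. Choose such a $t'$ with $r^2\fint_{B_{2r}}e(t')\le C$. Then (A1), \eqref{SP} and \eqref{F2} give $\fint_{B_{2r}}\rho(t')\le C$.

Let $\vartheta$ be a cutoff function that equals $1$ on $B_r$ and is supported in $B_{2r}$, and let $y=r^{-d}\int_{B_{2r}}\rho\vartheta^2$. The continuity equation and \eqref{F2} imply
\[
|\dot y|\le Cr^{-1}\sqrt y\,\Big(\fint_{B_{2r}}(1+e)\Big)^{1/2}.
\]
Hence $\sqrt{y(t)}\le\sqrt{y(t')}+C(r^2+\delta)^{1/2}\le C$. This fixes $\Lambda$.

\emph{Step 2. Proof of \eqref{cap}.}
If $x'\in B_r(x)$ and $(t',y)\notin Q_{2r}(t,x)$, the Euclidean heat kernel satisfies $\Gamma_{|t-t'|}(x'-y)\le C\,\Gamma_{4|t-t'|}(x-y)$. Indeed, either $|x'-y|\ge|x-y|/2$ or $|x-y|^2\le|t-t'|$. The part of $\nu_0$ in $Q_{2r}$ contributes at most $\nu_0(Q_{2r})/|B_r|$ to the average of $K_1\nu_0$ over $B_r$. Therefore
\[
M(K_1\nu_0)\le C(K_4\nu_0+\mathcal M\nu_0).
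\]
By Step 1, $\Omega\setminus G\subset\{K_4\nu_0>c\}\cup\{\mathcal M\nu_0>c\}$ up to a null set, for some $c>0$. As $X$ is small, only small radii contribute to the second set. By Vitali's lemma it is covered by cylinders $Q_{5r_i}$ with $\sum r_i^d\le CX$. Since $K_4(r_i^{-2}1_{Q_{5r_i}})\ge c_d>0$ on $Q_{5r_i}$, a fixed multiple of $\nu_0+\sum r_i^{-2}1_{Q_{5r_i}}$ satisfies \eqref{cap}.

\emph{Step 3. The cutoff.}
Let $\tilde\nu$ be a space-time mollification of $\nu$. Split $K_4\tilde\nu=v^++v^-$ into the contributions of $t'<t$ and $t'>t$. Then $\pm\partial_tv^\pm-4\Delta v^\pm=\tilde\nu$ and $\int v^\pm(t)\le\|\nu\|$. Testing with $\min(v^\pm,1)$ gives $\iint_{\{v^\pm<1\}}|\nabla v^\pm|^2\le\|\nu\|$.

Let $\theta$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Put
\begin{gather*}
G'=\{v^+\le\tfrac14,\ v^-\le\tfrac14\}\cap\Omega,\qquad \Theta=\theta(v^+)\theta(v^-),\\
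k=4\theta(v^-)\nabla\theta(v^+)-4\theta(v^+)\nabla\theta(v^-).
\end{gather*}
Then $|k_0|\le C\tilde\nu+C1_{G'}(|\nabla v^+|^2+|\nabla v^-|^2)$. The functions $1-\Theta$, $\nabla\Theta$ and $k$ vanish outside $\{v^++v^-\ge\frac18\}$, whose time sections have measure at most $CX$. This proves the estimate. By \eqref{cap}, $|G'\setminus G|$ tends to zero with the mollification parameter.
\end{proof}

\begin{lemma}\label{lem:P}
We have $\iint_G|P^\eps|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The function $P_0$ is integrable and vanishes a.e.\ on $G$, so we need only consider $\dv Y_0$.

Assume the first alternative in (H). We have $Y_0=\nabla A_0(\rho)$, where $A_0'(r)=(1-\zeta'(r))r\kappa(r)$ and $A_0=0$ on $J_2$. Since $|A_0'|\le C(1+|\beta|)\beta'$ and $z\ge c>0$ for $\rho\notin J_2$, we get $|A_0(\rho)|\le Cz^2$. For $(t,x)\in G$, the function $z$ vanishes on half of $B_\eps(x)$. By Poincar\'e's inequality,
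\[
|\dv Y_0^\eps|(t,x)\le C\eps^{-2}\fint_{B_\eps(x)}z^2\le C\fint_{B_\eps(x)}|\nabla z|^2 .
\]
The last average converges in $L^1(\Omega)$ to $|\nabla z|^2$, which vanishes a.e.\ on $G$.

Assume the second alternative, so that $\dv Y\in L^1$. We use a standard truncation argument, cf.\ \cite{BBG}. At almost every time with $Y\not\equiv0$ we have $Y=\nabla v$, where $v=A(\rho)\in W^{1,1}$ and $A'(r)=r\kappa(r)$. Let $T_L$ be the truncation at levels $\pm L$. Then $\int|\nabla T_L(v^\eps)|^2=-\int T_L(v^\eps)\Delta v^\eps$. Let $\psi=\zeta'(\rho)\varphi$ with $\varphi$ smooth. Test $\Delta v^\eps$ with $\psi\,(1-|T_L(v^\eps)|/L)$, and let first $\eps\to0$ and then $L\to\infty$. The derivative of the second factor contributes at most $C_\varphi L^{-1}\int|T_L(v)||\Delta v|\to0$. We obtain $\int\psi\dv Y=-\int Y\cdot\nabla\psi$, that is,
\[
\dv Y_0=(1-\zeta'(\rho))\dv Y-\zeta''(\rho)\nabla\rho\cdot Y .
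\]
This function is integrable on $\Omega$ and vanishes a.e.\ on $G$.
\end{proof}

Solving the momentum equation for $P$ produces the singular integral operators
\[
\mathcal Q=\nabla\Delta^{-1}\dv,\qquad \mathcal R=\Delta^{-1}\dv\dv ,
\]
applied to terms that are controlled only in $L^1$. We treat them by a variant of the Calder\'on-Zygmund decomposition, which sweeps mass over balls as in classical balayage.

Let $\ell(t,y)=\frac12\dist(y,G_t)$; this function is Lebesgue measurable by the measurable projection theorem. Let $\mathfrak a_r$ be the uniform probability measure on $B_r(0)$, with $\mathfrak a_0=\delta_0$. At each time define
\[
\cB f=\int f(y)\,\mathfrak a_{\ell(t,y)}(\cdot-y)\,dy ,
\]
and put $\cB=0$ if $G_t$ is empty. The operator $\cB$ is positive and does not increase the $L^1$ norm.

\begin{lemma}\label{lem:sweep}
For bounded $f$, the functions $\partial_i\partial_j\Delta^{-1}(f-\cB f)$ vanish a.e.\ on $G$. Moreover, uniformly in $\eps$,
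\[
\iint_\Omega|\cB n^\eps|^2\le CX,\qquad \iint_\Omega\tilde e\,K_1\tilde e\le CX,\quad\text{where }\tilde e=1_\Omega\,\cB e^\eps .
\]
\end{lemma}

\begin{proof}
If $\psi\in L^2$ vanishes outside $G_t$, then $\partial_i\partial_j\Delta^{-1}\psi$ is harmonic outside $G_t$. By the mean value property it is orthogonal to $f-\cB f$. This is the first assertion.

Let $\delta=\dist(x,G_t)>0$. If $|x-y|<\ell(t,y)$, then $\delta/3<\ell(t,y)<\delta$. Hence $|\cB f|\le C\sup_{G_t}Mf$ a.e. Since $M(f^\eps)\le CMf$, we get $\cB(1+\rho^\eps)\le C$. By \eqref{F2} and the Cauchy-Schwarz inequality, $|\cB n^\eps|^2\le C\,\cB(1+\rho^\eps)\,\cB e^\eps\le C\cB e^\eps$. This gives the first estimate.

The second integral equals
\[
\iint\!\!\iint e^\eps(t,y)\,e^\eps(t',y')\,\big(\Gamma_{|t-t'|}*\mathfrak a_{\ell(t,y)}*\mathfrak a_{\ell(t',y')}\big)(y-y'),
\]
taken over times with nonempty sections. By symmetry we may restrict to $\ell(t',y')\le\ell(t,y)$, at the cost of a factor $2$. There the convolution of the two measures is at most $2^d\mathfrak a_{2\ell(t,y)}$. So the integral is bounded by $C\iint e^\eps\,(\mathfrak a_{2\ell}*K_1e^\eps)$. The closed ball of radius $2\ell(t,y)$ about $y$ meets $G_t$, and $M(K_1e^\eps)\le C$ on $G_t$. The last factor is therefore bounded.
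\end{proof}

We can now prove the main estimate. Its hypothesis concerns the continuous function
\[
\pi(t)=\int_0^t\!\!\int P_0=\int_0^t\langle P,1\rangle .
\]

\begin{proposition}\label{prop:key}
Assume (A1) and $|\pi|\le1$ on $[0,\tau]$. Let $g=1$ or $g=\dv\bu$. Then, for every $N\ge4$,
\[
\Big|\int_0^\tau\langle P,g\rangle\,dt\Big|\le\frac CN\,\Psi(\tau)+CN\,X(\tau).
\]
\end{proposition}

\begin{proof}
Since $g\in C([0,T];C^1)$, the field $\nabla^2\Delta^{-1}g$ is bounded. Moreover $g_t=\dv U$ for a bounded gradient field $U$, namely $U=0$ or $U=\mathcal Q\bu_t=-\nabla\bmu-\mathcal Q(\bu\cdot\nabla\bu)$.

\emph{Step 1. A Bernoulli equation.}
The difference of the two momentum equations is
\begin{equation}\label{neq}
n_t+\dv(R+L)+\nabla\dv F+\nabla P=0 .
\end{equation}
Here $F=\bar Y-\zeta'(\rho)Y$, and $R+L$ is the difference of the tensors $m\otimes m/\rho+w\otimes w+\zeta'(\rho)\Pi\,\Id$ for the two solutions. This difference is bounded by $C(\sqrt e+e)$. We let $L$ be its restriction to $\{e\le1\}$, so that
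\[
|R|+|L|^2+|F|^2\le Ce .
\]
Let $Z$ solve $Z_t-\Delta Z=\cB R^\eps$, $Z(0)=0$, and put $H=\mathcal RZ$. The source is bounded for fixed $\eps$, and $|Z|\le CK_1\tilde e$. The energy identity and Lemma \ref{lem:sweep} give
\[
\sup_t\|H\|_{L^2}^2+\|\nabla H\|_{L^2(\Omega)}^2\le CX .
\]
Define $\phi=\Delta^{-1}\dv n^\eps-\pi+H$. Applying $\Delta^{-1}\dv$ to the mollification of \eqref{neq}, we find
\begin{equation}\label{bern}
\phi_t+f_0+\dv f+P^\eps+P'=0,\qquad \nabla\phi=V+V',
\end{equation}
where
\begin{gather*}
f_0=\mathcal RL^\eps,\qquad f=F^\eps-\nabla H,\qquad V=\mathcal Q\cB n^\eps+\nabla H,\\
P'=\mathcal R(R^\eps-\cB R^\eps),\qquad V'=\mathcal Q(n^\eps-\cB n^\eps).
\end{gather*}
All terms in \eqref{bern} are integrable functions. By Lemma \ref{lem:sweep}, $P',V'\in L^2(\Omega)$ vanish a.e.\ on $G$, and
\begin{equation}\label{L2}
\iint_\Omega|f_0|^2+|f|^2+|V|^2\le CX .
\end{equation}
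We have $\mathcal QU=U$, $|n|\le C(1+e)$, and $|\Omega\setminus G|\le CX$ by \eqref{cap}. Moving the singular integrals onto $g$ and $U$, we therefore get
\begin{equation}\label{dual}
\Big|\iint_\Omega P'g\Big|\le C\iint_\Omega|R^\eps|\le CX,\qquad
\Big|\iint_\Omega V'\cdot U\Big|\le C\iint_{\Omega\setminus G}|n^\eps|\le CX .
\end{equation}

\emph{Step 2. Large values of $\phi$.}
Split $n$ according to whether $\rho\in J_0$ or not. This gives $\Delta^{-1}\dv n^\eps=\phi_1+\phi_2$, with $\|\phi_1\|_{L^2}^2\le C\Psi$ and $\|\phi_2\|_{L^1}\le C\sqrt{\cD\Psi}$ by \eqref{F2}. Where $|\phi|>N$, one of $|\phi_1|$, $|\phi_2|$, $|H|$ is at least $|\phi|/4$, because $|\pi|\le1$. Hence, for $t=0$, $t=\tau$ and a.e.\ $t$ in between,
\begin{equation}\label{tail}
\int_{\{|\phi|>N\}}|\phi|\le4\int|\phi_2|+\frac{16}N\int(\phi_1^2+H^2)\le C\sqrt{\cD\Psi}+\frac CN(\Psi+X).
\end{equation}

\emph{Step 3. Truncation.}
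Let $\chi$ be smooth, with $\chi(r)=r$ for $|r|\le N$, $|\chi|\le2N$, $0\le\chi'\le1$ and $|\chi''|\le1$. Take $\Theta$ and $G'$ from Lemma \ref{lem:cut}, and set
\[
W=\phi-\Theta\chi(\phi),\qquad \omega=1-\Theta\chi'(\phi)\in[0,1].
\]
Then $W_t=\omega\phi_t-\chi(\phi)\Theta_t$ and $\nabla W=\omega\nabla\phi-\chi(\phi)\nabla\Theta$. Multiplying \eqref{bern} by $\omega g$, we obtain
\begin{multline}\label{ident}
\iint_\Omega\omega g\,(P^\eps+P')=-\int Wg\,\Big|_0^\tau\\
+\iint_\Omega\Big(f\cdot\nabla(\omega g)-\omega gf_0+k\cdot\nabla(g\chi(\phi))-k_0\,g\chi(\phi)-\nabla W\cdot U\Big).
\end{multline}
Keep $\eps$ and $N$ fixed, and write $o(1)$ for terms that vanish as $|G'\setminus G|\to0$. Then $1_{G'}P'$ and $1_{G'}V'$ are $o(1)$ in $L^2$. Since $\omega=1$ outside $G'$, \eqref{dual} shows that the left side of \eqref{ident} differs from $\iint_\Omega gP^\eps$ by at most
\[
CX+C\iint_G|P^\eps|+o(1).
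\]
Next, $\omega\le1-\Theta+1_{\{|\phi|>N\}}$ and $\nabla\omega=-\chi'(\phi)\nabla\Theta-\Theta\chi''(\phi)(V+V')$. Thus Lemma \ref{lem:cut}, \eqref{L2} and \eqref{tail} give
\[
\iint_\Omega\omega+|\nabla\omega|^2\le CX+o(1).
\]
In the last integral of \eqref{ident}, the contribution of $\omega V'\cdot U$ is $O(X)+o(1)$ by \eqref{dual}, and that of $k\cdot V'$ is $o(1)$. All remaining terms there are bounded by $CNX+o(1)$, by the Cauchy-Schwarz inequality, \eqref{L2} and Lemma \ref{lem:cut}.

Finally, $|W|\le|\phi|1_{\{|\phi|>N\}}+2N(1-\Theta)$. By \eqref{tail} and \eqref{Dbound}, the boundary terms are at most $CN^{-1}\Psi(\tau)+CNX$. We let $|G'\setminus G|\to0$, and then $\eps\to0$ using Lemma \ref{lem:P}.
\end{proof}

\section{Weak-strong uniqueness for general energies}\label{sec:ws}

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $h$ and $\kappa>0$ be smooth on $I$ with \eqref{lower}. Let $(\brho,\bar m)$ be a strong solution on $[0,T]$, and assume (A1) or (A2). There is a constant $C$, depending only on $d$, $T$, $h$, $\kappa$ and the strong solution, such that for every dissipative weak solution $(\rho,m)$ satisfying (H) the quantity
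\[
\Psi=\int\frac{|m-\rho\bu|^2}{2\rho}+\frac12|\nabla\beta(\rho)-\nabla\beta(\brho)|^2+|h(\rho|\brho)|+\min\{|\rho-\brho|,|\rho-\brho|^2\}\,dx
\]
obeys
\[
\Psi(t)\le C\,\Psi(0)\qquad\text{for a.e. }t\in(0,T).
\]
In particular, the two solutions coincide if their initial data do.
\end{theorem}

\begin{proof}
By \eqref{apriori} we may assume that $\Psi(0)$ is smaller than any given constant.

Assume (A1). Let $[0,T']\subset[0,T]$ be the largest interval on which $|\pi|\le1$. Combine Lemma \ref{lem:rel} with Proposition \ref{prop:key}, for $g=\dv\bu$ and a large fixed $N$. This gives $\Psi\le CX$ a.e.\ on $(0,T')$, and Gronwall's lemma yields $\Psi+X\le C\Psi(0)$ there. Proposition \ref{prop:key} with $g=1$ now shows that $|\pi|\le C\Psi(0)\le\frac12$ on $[0,T']$. Hence $T'=T$.

Assume (A2). For each $\delta>0$, the superlinearity of $h$ gives $\mathfrak d\le\delta e+C_\delta\sigma^2$. Let $\|\cdot\|_*$ be the norm dual to $C^1(\T^d)$. Since $H^1\subset L^2$ is compact, Ehrling's lemma and \eqref{F2} imply
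\[
\cD\le2\delta\Psi+C_\delta\|\sigma\|_*^2 .
\]
By \eqref{F2}, $\|n\|_{L^1}\le C\sqrt\Psi$. The continuity equations thus give $\|\rho-\brho\|_*\le C\sqrt X$. Also $\|\rho-\hat\rho\|_{L^1}\le C\cD$. Therefore
\begin{equation}\label{DA2}
\cD\le2\delta\Psi+C_\delta(X+\cD^2).
\end{equation}
The function $\cD$ is continuous. Let $[0,T']$ be the largest interval on which $\cD\le\delta_0$, where $\delta_0$ is so small that $C_\delta\delta_0\le\frac12$ and $|\{\rho\notin J_1\}|\le\frac12$. On this interval Poincar\'e's inequality gives $\int z^2\le C\Psi$. By (A2) and \eqref{F1},
\[
|P_0|\le Ce,\qquad |Y_0|\le C(1+|\beta(\rho)|)\,|w|\,1_{\{\rho\notin J_2\}}\le C(z^2+e).
\]
So the last term in \eqref{rel} is $O(X)$. For a small fixed $\delta$, \eqref{rel} and \eqref{DA2} give $\Psi\le CX$, and hence $\Psi\le C\Psi(0)$, a.e.\ on $(0,T')$. If $\Psi(0)$ is small, then $\cD\le\delta_0/2$ on $[0,T']$, and $T'=T$.
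\end{proof}

\begin{remark}[Scope]
\begin{enumerate}
\item For constant $\kappa$ and for $\kappa=1/\rho$, both (A1) and (H) hold in every dimension. The only assumption left is \eqref{lower}. In the setting of \cite{GT}, $\Psi$ is equivalent to the functional used there, and the two solutions need not have equal mass.
\item If $\rho_*<\infty$, then (A1) holds for every $\kappa$. This includes the van der Waals law $p=c_1\rho/(\rho_*-\rho)-c_2\rho^2$, $c_1,c_2>0$. The weak solution need not stay away from $0$ or $\rho_*$.
\item For $\kappa=\rho^s$ on $(0,\infty)$, (A1) means \eqref{range} if $d\ge3$, and $s>-2$ if $d\le2$. The conditions on $h$ and $\kappa$ in (A2) hold for all $s\in\R$ if $h$ is a compactly supported perturbation of $c\rho^\gamma$, $\gamma>1$, or of $c\rho\log\rho$, with $c>0$.
\end{enumerate}
\end{remark}

\section{Non-uniqueness below the Sobolev threshold}\label{sec:counter}

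In this section
\begin{equation}\label{setting}
d\ge4,\qquad \kappa(\rho)=\rho^s,\qquad s<-1-\frac2d,
\end{equation}
and $h\ge0$ is smooth on $(0,\infty)$, with $h(\rho)=\rho$ for $\rho\le1$ and $h$ constant for $\rho\ge2$. Then $p$ is bounded and vanishes on $(0,1]$. Auxiliary notation from the previous sections is no longer in force.

Under \eqref{setting}, tiny heavy drops carry almost no energy, so condensing mass into drops releases energy. We feed each drop by much smaller ones, and so on indefinitely. That concentration can defeat renormalization in the continuity equation is known from Modena and Sz\'ekelyhidi \cite{MS}.

The surplus energy is absorbed by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, which was applied to \eqref{EK} in \cite{DFM}. We need the following form of it. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

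\begin{lemma}\label{lem:ci}
Let $\rho>0$, $\tilde m$ and $\mathbb M>\tilde m\otimes\tilde m/\rho$ be continuous on $[t_0,t_1]\times\T^d$. There are bounded fields $v$ and $U$, with $U$ symmetric and trace-free, whose extensions by zero to all times satisfy
\begin{equation}\label{lin}
\dv v=0,\qquad v_t+\dv U=0,
\end{equation}
and such that $(\tilde m+v)\otimes(\tilde m+v)/\rho=\mathbb M+U$ a.e.\ on $[t_0,t_1]\times\T^d$.
\end{lemma}

\begin{proof}
We use the localized plane waves of \cite[Section 4]{DS}. For \emph{constant} $\rho$, $\tilde m$ and $\mathbb M>\tilde m\otimes\tilde m/\rho$, they provide a smooth solution $(v,U)$ of \eqref{lin}, compactly supported in the unit cube of $\R^{1+d}$, with
\begin{equation}\label{osc}
\frac{(\tilde m+v)\otimes(\tilde m+v)}\rho<\mathbb M+U,\qquad
\iint\frac{|v|^2}\rho\ge c_d\,\frac{(\tr\mathbb M-|\tilde m|^2/\rho)^2}{\tr\mathbb M}.
\end{equation}
(The case $\rho=1$ is the one treated there. The general case follows by rescaling $v$ and $t$ and filling the cube with small copies.) Both $v$ and $U$ have mean zero, by \eqref{lin}.

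For the given fields, let $\mathcal X_0$ be the set of smooth solutions of \eqref{lin}, compactly supported in $(t_0,t_1)\times\T^d$, that satisfy the first inequality in \eqref{osc}. This set contains $0$ and is bounded in $L^\infty$. Its weak closure $\mathcal X$ in $L^2$ is compact and metrizable, and its elements satisfy the non-strict inequality. Put
\[
\mathcal J(v)=\iint\big(\tr\mathbb M-|\tilde m+v|^2/\rho\big)^2 .
\]
Given $(v,U)\in\mathcal X_0$, freeze $(\rho,\tilde m+v,\mathbb M+U)$ at a point. By continuity, the corresponding wave may be added on any sufficiently small cube about that point. Choose finitely many disjoint cubes by Vitali's theorem, and tile each with ever smaller copies of its wave. This gives $(v_k,U_k)\in\mathcal X_0$ converging weakly to $(v,U)$, with $\|v_k-v\|_{L^2}^2\ge c\,\mathcal J(v)$ and $c>0$ independent of $(v,U)$.

The identity map from $\mathcal X$ into $L^2$ with the strong topology is of Baire class one, so it has a point of continuity. By a diagonal argument $\mathcal J=0$ at that point. A nonnegative matrix with zero trace vanishes, and the lemma follows.
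\end{proof}

We shall use a modified stress. Let $a=-(s+1)/2$, so that $a>1/d$. If $a\ge2/d$, put $\Sigma[\rho]=S[\rho]$. If $a<2/d$, put
\begin{equation}\label{Sigma}
\Sigma[\rho]=S[\rho]+\frac{(\nabla^2-\Id\Delta)\rho^{1-2a}}{(1-a)(1-2a)}
=-p(\rho)\,\Id+\frac{\rho^{1-a}}{a(1-a)}\big(a\,\Id\Delta-\nabla^2\big)\rho^{-a}.
\end{equation}
The second equality follows by expanding both sides; it is the generalized Bohm identity used in \cite{BGL}. In both cases $\dv\Sigma=\dv S$.

Let $\lambda[\rho]\ge0$ be the negative part of the least eigenvalue of $\Sigma[\rho]$. Let $\mathbb D[\rho]$ be the diagonal matrix whose $i$-th entry is $\max_{x_i}\lambda[\rho]$. As for the Mikado flows of \cite{DaS}, this entry does not depend on $x_i$. Hence
\[
\dv\mathbb D=0,\qquad \Sigma+\mathbb D\ge0 .
\]
The \emph{cost} of a smooth positive density is
\[
\cC(\rho)=\cF(\rho)+\int\big(|S|+|\tr\Sigma|+\tr\mathbb D\big).
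\]
A constant $c\in(0,1]$ has cost $c$. The next lemma shows that drops are almost free. It is the only place where the restrictions on $d$ and $s$ are used.

\begin{lemma}\label{lem:drop}
Let $\mathcal A$ be a family of smooth functions $\varrho\ge\frac12$ that is bounded in $C^2$, and let $\eps>0$. There is a smooth probability density $\psi$, supported in $B_\eps(0)$, such that
\[
\cC\Big(\varrho+\sum_{i=1}^N\alpha_i\psi(\cdot-x_i)\Big)\le\cC(\varrho)+N\eps
\]
whenever $\varrho\in\mathcal A$, $\alpha_i\in[0,1]$, and the points $x_i$ are more than $2\eps$ apart.
\end{lemma}

\begin{proof}
Let $\gamma=2/a$ if $a<2/d$, and $\gamma=d+1$ otherwise. In both cases $\gamma>d$. For $r\ll\ell<\eps$ put
\[
\psi=c_r\,r^{\gamma-d}(r^2+|x|^2)^{-\gamma/2}\,\vartheta(x/\ell),
\]
where $\vartheta$ is a cutoff function supported in $B_1$ and equal to $1$ on $B_{1/2}$. The normalizing constant $c_r$ stays bounded as $r\to0$. The integrands are local and maxima are subadditive. So it suffices to estimate the contribution of the ball $B_\ell$ for $\rho=\varrho+u$, $u=\alpha\psi$.

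Outside $B_{\ell/2}$, $u$ tends to zero in $C^2$ as $r\to0$. Inside,
\[
|\nabla u|\le Cu/|x|,\qquad |\nabla^2u|\le Cu/|x|^2,\qquad u\le\min\{C|x|^{-d},(r'/|x|)^\gamma\},
\]
where $r'=(Cr^{\gamma-d})^{1/\gamma}\to0$. The capillary parts of $S$ and $\Sigma$ are linear combinations of terms $\rho^{s+1}\partial^2\rho$ and $\rho^s\partial\rho\,\partial\rho$. Distinguishing $u\le1$ and $u>1$, we find on $B_\ell$
\begin{equation}\label{major}
h+|w|^2+|S|+|\Sigma|\le C+C|x|^{-2}\min\{1,(r'/|x|)^\gamma\}+C|x|^{-2-d(s+2)_+}1_{\{|x|<r'\}} .
\end{equation}
Here $C$ is independent of $\ell$ once $r$ is small. By \eqref{setting}, $d(s+2)_+<d-2$. So the integral of the right side over $B_\ell$ is $C\ell^d+o(1)$ as $r\to0$.

It remains to estimate $\mathbb D$. If $\lambda\le\omega(|x|)$ on $B_\ell$ with $\omega$ decreasing, the ball contributes at most $C\int_0^\ell\omega(t)t^{d-2}dt$ to $\int\tr\mathbb D$. Since $d\ge4$, the first two terms in \eqref{major} give $C\ell^{d-1}+o(1)$. If $a\ge2/d$, then $d(s+2)_+\le d-4$, and the third term gives $o(1)$.

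If $a<2/d$, the third term is not needed to bound $\lambda$. Indeed, on $B_{\ell/2}$ the function $u^{-a}$ is a positive multiple of $r^2+|x|^2$, and
\[
(a\,\Id\Delta-\nabla^2)(r^2+|x|^2)=2(ad-1)\,\Id>0 .
\]
By \eqref{Sigma}, the capillary part of $\Sigma[u]$ is therefore positive. Where $u>1$, it differs from that of $\Sigma[\varrho+u]$ by $O(u^{s+1}|x|^{-2})=O(|x|^{-2})$.

We conclude by choosing first $\ell$ and then $r$ small.
\end{proof}

We also need nonnegative stresses that accelerate a drop. For each $v\in\R^d$ there is an integrable matrix field $\mathbb K_v$ on $\T^d$ with
\begin{equation}\label{Kv}
\mathbb K_v\ge0,\qquad \dv\mathbb K_v=v\,(\delta_0-1),\qquad \int\tr\mathbb K_v\le C|v| .
\end{equation}
To construct it, note that $c_d(v\cdot x)_+|x|^{-d-2}\,x\otimes x$ has divergence $v\delta_0$ for a suitable $c_d>0$. Cut this field off outside a neighbourhood of the origin. The remaining error in \eqref{Kv} is bounded and has mean zero. By elliptic regularity it is the divergence of a bounded field $\nabla\varphi+\nabla\varphi^T$. Adding $C|v|\,\Id$ restores positivity. The resulting $\mathbb K_v$ is positively homogeneous of degree one in $v$.

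Let $\cW$ denote the $1$-Wasserstein distance between measures of equal mass on $\T^d$.

\begin{lemma}\label{lem:transfer}
There is a constant $C_1=C_1(d)$ with the following property. Let $\varrho\ge\frac12$ and $f,g\ge0$ be smooth, with $\int f=\int g\le1$, and suppose that
\begin{equation}\label{adm}
\sup_{\alpha,\alpha'\in[0,1]}\cC(\varrho+\alpha f+\alpha'g)+C_1\tau^{-2}\,\cW(f,g)<1 .
\end{equation}
Then there is a weak solution on $[0,\tau]$ with initial value $(\varrho+f,0)$, final value $(\varrho+g,0)$ and $\rho\ge\varrho$. For a.e.\ $t$ its density is smooth, $\cC(\rho(t))<1$ and $E(t)=1$.
\end{lemma}

\begin{proof}
We call such data, together with their time interval, a \emph{transfer} of $f$ to $g$ over $\varrho$.

\emph{Step 1. Subdivision.}
Discretize an optimal coupling of $f/2$ and $g/2$. This gives masses $\alpha_i$, points $x_i$ and vectors $v_i$ with $|v_i|\le\sqrt d$, such that $\sum\alpha_i\delta_{x_i}$ and $\sum\alpha_i\delta_{x_i+v_i}$ are arbitrarily close in $\cW$ to $f/2$ and $g/2$. We can arrange that \eqref{adm} still holds with $\mathcal L=\sum\alpha_i|v_i|$ in place of $\cW(f,g)$. After a small perturbation of the $x_i$, the points $x_i+\theta v_i$ are distinct for each $\theta\in[0,1]$.

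Apply Lemma \ref{lem:drop} to the family $\{\varrho+\alpha f+\alpha'g\}$ with a small $\eps$, and put $f_\theta=\sum\alpha_i\psi(\cdot-x_i-\theta v_i)$. Then
\begin{equation}\label{adm2}
\sup_{\alpha,\alpha',\alpha'',\theta\in[0,1]}\cC(\varrho+\alpha f+\alpha'g+\alpha''f_\theta)+C_1\tau^{-2}\mathcal L<1 .
\end{equation}
The gap in this inequality can be kept fixed while $\cW(f/2,f_0)$ and $\cW(f_1,g/2)$ are made arbitrarily small.

Divide the time interval into six equal parts. On the first three we use the background $\varrho+f/2$, and successively
\[
\text{transfer $f/2$ to $f_0$,}\qquad\text{move $f_0$ to $f_1$,}\qquad\text{transfer $f_1$ to $g/2$.}
\]
On the last three we do the same with the background $\varrho+g/2$. The densities match at the division points, and lead from $\varrho+f$ to $\varrho+g$. By \eqref{adm2}, the four new transfers satisfy \eqref{adm} once the two distances are small enough.

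\emph{Step 2. The moves.}
Let $\theta(t)$ increase smoothly from $0$ to $1$ on the interval of the move, be constant near its ends, and satisfy $\dot\theta^2+|\ddot\theta|\le C\tau^{-2}$. Let $\rho$ be the sum of the background and $f_{\theta(t)}$. With $\psi_i=\psi(\cdot-x_i-\theta v_i)$, set
\begin{align*}
\tilde m&=\dot\theta\sum\alpha_iv_i(\psi_i-1),\\
\mathbb M&=\Sigma[\rho]+\mathbb D[\rho]+\dot\theta^2\sum\alpha_i\psi_i\,v_i\otimes v_i+\sum\alpha_i\,\mathbb K_{-\ddot\theta v_i}*\psi_i+c(t)\,\Id ,
\end{align*}
where $c(t)$ is determined by $\cF(\rho)+\frac12\int\tr\mathbb M=1$. These fields are continuous, and \eqref{Kv} gives
\[
\rho_t+\dv\tilde m=0,\qquad \tilde m_t+\dv\mathbb M=\dv S[\rho].
\]
The map $(\rho,m)\mapsto m\otimes m/\rho$ is subadditive and the background is at least $\frac12$. Therefore
\[
\frac{\tilde m\otimes\tilde m}\rho\le\dot\theta^2\sum\alpha_i\psi_i\,v_i\otimes v_i+C\tau^{-2}\mathcal L\,\Id .
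\]
By \eqref{adm2} and \eqref{Kv}, $c(t)>\frac2d(C_1-C)\tau^{-2}\mathcal L$. So $\mathbb M>\tilde m\otimes\tilde m/\rho$ if $C_1$ is large. Lemma \ref{lem:ci} now yields a solution $(\rho,m=\tilde m+v)$ of \eqref{EK} on this interval. Its momentum vanishes weakly at both ends. Since $|m|^2/\rho=\tr\mathbb M$, its energy equals $1$ for a.e.\ $t$.

\emph{Step 3. Iteration.}
Subdivide each new transfer in the same way, indefinitely. At level $k\ge1$ there are $4^k$ transfers, each of duration $6^{-k}\tau$ and of mass $2^{-k}\int f$. We arrange that each has $\cW$-distance at most $8^{-k}$. The moves fill a set of times of full measure.

All densities constructed within a transfer of level $k$ lie above its background and exceed it by the mass $2^{-k}\int f$. Hence $\rho$ extends to an element of $C([0,\tau];L^1)$. The bounds $\cC(\rho)<1$, $\rho\ge\frac12$ and $E=1$, together with Poincar\'e's inequality, give the remaining integrability in Definition \ref{def:weak}, as well as $S\in L^\infty(0,\tau;L^1)$.

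The weak momentum equation on $[0,\tau]$ is the sum of those on the moves. For the continuity equation, freeze $\rho$ at its starting value and put $m=0$ during each transfer of level $k$. The modified pair converges to $(\rho,m)$ in $L^1$ as $k\to\infty$. When tested with $\varphi$, it satisfies the equation up to jump terms of total size at most $4^k8^{-k}\|\nabla\varphi\|_{L^\infty}$. This tends to zero.
\end{proof}

\begin{theorem}\label{thm:counter}
Assume \eqref{setting}, and let $h$ be as above. There is a conservative weak solution on $[0,\frac12]$ with initial data $(1,0)$, with $\rho\ge\frac12$ and $S\in L^\infty(0,\frac12;L^1)$, that differs from the strong solution $(\brho,\bar m)\equiv(1,0)$.
\end{theorem}

\begin{proof}
Let $t_k=2^{-k}$, $k\ge1$. Placing drops on fine lattices and applying Lemma \ref{lem:drop} inductively, we find smooth, non-constant probability densities $\Phi_k$ with
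\[
\cW(\Phi_k,1)<\frac{t_{k+2}^3}{2C_1},\qquad \cC(c+\alpha\Phi_k)\le c+t_{k+3},\qquad
\cC(c+\alpha\Phi_k+\alpha'\Phi_{k+1})\le c+t_{k+2},
\]
for all $c\in[\frac12,1]$ and $\alpha,\alpha'\in[0,1]$. Put $\rho(t_k)=1-t_k+t_k\Phi_k$.

On the first half of $[t_{k+1},t_k]$ we transfer the constant $t_{k+1}$ to $t_{k+1}\Phi_k$, over the background $1-t_k+t_{k+1}\Phi_{k+1}$. On the second half we transfer $t_{k+1}\Phi_{k+1}$ to $t_{k+1}\Phi_k$, over $1-t_k+t_{k+1}\Phi_k$. In both cases $\tau=t_{k+2}$, and the supremum in \eqref{adm} is at most $1-t_{k+1}+t_{k+2}=1-t_{k+2}$. So Lemma \ref{lem:transfer} applies.

The pieces form a solution on $(0,\frac12]$ with $\cC(\rho)<1$ and $E=1$ for a.e.\ $t$. On $(0,t_k]$ we have $\rho\ge1-t_k$ and $\int\rho=1$, so $\rho(t)\to1$ in $L^1$ as $t\to0$. The momentum vanishes weakly at each $t_k$. Hence the weak formulation holds with initial data $(1,0)$, whose energy is $h(1)=1$.
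\end{proof}

\begin{remark}
The example satisfies (H) and all conditions in (A2) except the superlinearity of $h$, which therefore cannot be dropped. It is a solution in the sense of Definition \ref{def:weak}, the class in which Theorem \ref{thm:main} is proved. We do not claim the strong continuity in time of the momentum and of the energy density that \cite{GT} requires in addition.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBG} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J.\,L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995).

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, \emph{On the well-posedness for the Euler-Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007).

\bibitem{BGL} D. Bresch, M. Gisclon and I. Lacroix-Violet, \emph{On Navier-Stokes-Korteweg and Euler-Korteweg systems: application to quantum fluids models}, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1703.09460.

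\bibitem{Ch} N. Chaudhuri, \emph{On weak-strong uniqueness for compressible Navier-Stokes system with general pressure laws}, arXiv:1811.08957.

\bibitem{CG} G. Cianfarani Carnevale and J. Giesselmann, \emph{Extending relative entropy for Korteweg-type models with non-monotone pressure: large friction limit and weak-strong uniqueness}, arXiv:2501.02915.

\bibitem{Daf} C.\,M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979).

\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017).

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010); arXiv:0712.3288.

\bibitem{DiP} R.\,J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979).

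\bibitem{DFM} D. Donatelli, E. Feireisl and P. Marcati, \emph{Well/ill posedness for the Euler-Korteweg-Poisson system and related problems}, Comm. Partial Differential Equations 40 (2015); arXiv:1408.5063.

\bibitem{FLN} E. Feireisl, Y. Lu and A. Novotn\'y, \emph{Weak-strong uniqueness for the compressible Navier-Stokes equations with a hard-sphere pressure law}, Sci. China Math. 61 (2018).

\bibitem{GLT} J. Giesselmann, C. Lattanzio and A.\,E. Tzavaras, \emph{Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1510.00801.

\bibitem{GT} J. Giesselmann and A.\,E. Tzavaras, \emph{Stability properties of the Euler-Korteweg system with nonmonotone pressures}, Appl. Anal. 96 (2017); arXiv:1611.01663.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018).

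\bibitem{Pi} M. Pierre, \emph{Parabolic capacity and Sobolev spaces}, SIAM J. Math. Anal. 14 (1983).

\end{thebibliography}

\end{document}
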